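# Phonon interferometry without harmonic generation in a ring-shaped Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

## Abstract

**We show theoretically that both processes that damp the phonons of a ring-condensate gyroscope can be controlled through the equation of state. We construct a radial trapping potential, and identify a regime of Rabi-dressed mixtures, in which the sound speed is inversely proportional to the density. In superfluid hydrodynamics an imprinted standing wave then has an infinite quality factor $Q$ at finite amplitude, even in the presence of thermal azimuthal phonons. In three dimensions, tuning the acoustic nonlinearity lowers the leading-order Landau damping by a factor of at least 25 at every temperature, and by about 90 in the classical regime. Where the nonlinearity vanishes, the low-temperature rate scales as $T^8$ instead of $T^4$. For an ideal ring with the atom number, radius and sound speed used by Woffinden et al. [1], we derive a single-image sensitivity of $6\times10^{-4}\ \mathrm{rad\,s^{-1}}$ after 5 s at 3 nK. Their shot-noise limit is $0.04\ \mathrm{rad\,s^{-1}}$.**

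## 1 Introduction

A standing sound wave in an annular superfluid keeps its orientation while the laboratory turns. This gives a compact rotation sensor with an absolute reference. The principle was demonstrated with a Bose–Einstein condensate (BEC) by Marti et al. [2], and has been used to measure quantised circulation in Bose [3] and Fermi [4] gases.

Woffinden et al. [1] measured quality factors up to $Q\approx27$ and traced the decay to two processes. Scattering from thermal quasiparticles dominates for weak imprints. High harmonic generation (HHG) dominates for strong ones and gives $Q\propto1/\alpha$, where $\alpha$ is the amplitude, so a larger signal brings no gain in sensitivity. Even their zero-temperature simulations reached only $Q\sim150$. They estimated a single-image sensitivity of $0.3\ \mathrm{rad\,s^{-1}}$, or $0.04\ \mathrm{rad\,s^{-1}}$ at the shot-noise limit, and suggested that a different trap geometry might close the decay channels. More recently, Nesti and Pezzè [5] projected $0.02\ \mathrm{rad\,s^{-1}}$ from 50 samples of a ring of Josephson junctions.

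Our approach builds on several known facts. Sound does not steepen in a fluid with pressure $A-B/n$, as Earnshaw noticed [6]. This fluid, the Chaplygin gas, is exactly solvable in one dimension [7]. The nonlinearity of long water waves depends on the cross-section of the channel [8]. The collinear three-phonon amplitude of a superfluid is proportional to one plus its Grüneisen parameter [9]. Finally, Rabi coupling makes the equation of state of a BEC tunable [10], and can make the sound speed fall with density [11].

Here we turn these facts into a design for a phonon interferometer. We give two ways of removing the acoustic nonlinearity of a condensate, and show that HHG then disappears. We next find the equation of state that minimises thermal damping, at all temperatures. Lastly, we derive the rotation sensitivity, including noise that matters only once the phonons are long-lived. The work is analytical, and each result is stated with the approximation in which it holds.

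## 2 Phonon interferometry for rotation sensing

We consider $N$ atoms of mass $M$ in an axisymmetric ring of radius $R$, with no circulation in the inertial frame. The laboratory rotates at rate $\Omega$, so an atom at inertial angle $\theta$ is seen at $\theta-\Omega t$. As in Refs. [1,2], the signal is the normalised Fourier component $A_m$ of the density. For a damped standing wave, up to a constant phase,

$$A_m(t)=\alpha\,e^{-t/\tau}\sin(\omega t)\,e^{im\Omega t},\qquad Q=\omega\tau/2 .$$

Here $\omega\approx m\omega_0$, with $\omega_0=c/R$ and $c$ the sound speed. With readout noise $\Delta A$, the best single-image sensitivity is [1]

$$\Delta\Omega=\Delta A\,\frac{e\,\omega_0}{2\alpha Q}.\tag{1}$$

We describe the condensate by a Gross–Pitaevskii equation with a general local chemical potential $\mu(n)$. In a thin ring, with $x=R\theta$, the density $n$ and velocity $v$ obey

$$n_t+(nv)_x=0,\qquad M(v_t+vv_x)=-\partial_x\Big[\mu(n)-\frac{\hbar^2}{2M}\frac{(\sqrt n)_{xx}}{\sqrt n}\Big].\tag{2}$$

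Superfluid hydrodynamics is Eq. (2) without the quantum pressure term. We have $Mc^2=n\mu'(n)$, and we write $\xi=\hbar/Mc$ and $k=m/R$. Both damping processes depend on the nonlinearity coefficient

$$\beta=\frac{d\ln(nc)}{d\ln n}=\frac32+\frac{n\mu''}{2\mu'}.\tag{3}$$

A uniform gas with contact interactions has $\beta=3/2$. The coefficient vanishes throughout a range of densities exactly when, in that range,

$$\mu(n)=\mu_\infty-\frac{Mc^2\bar n^2}{2n^2}.\tag{4}$$

This is the Chaplygin equation of state. From now on $c$ without an argument refers to the mean density $\bar n$.

## 3 Engineering the equation of state

### 3.1 Shaped ring

For wavelengths long compared with the width of the ring, the transverse profile follows the line density $n$ adiabatically. In the Thomas–Fermi approximation, with contact coupling $g$ and transverse potential $V$,

$$g\,n(\mu)=\iint[\mu-V(y,z)]_+\,dy\,dz .$$

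Equation (3) then reads $\beta=\tfrac32-nn''/2n'^2$, where primes denote $d/d\mu$. The trap of Ref. [1] is box-like radially and harmonic vertically, so $n\propto\mu^{3/2}$ and $\beta=4/3$.

No convex potential does much better. If $V$ is convex, $gn(\mu)$ is the volume of a slice of the convex set $\{(y,z,E,\mu):V\le E\le\mu\}$. By the Brunn–Minkowski theorem $n^{1/3}$ is concave, so $nn''\le\frac23n'^2$ and $\beta\ge7/6$.

We therefore keep the harmonic vertical trap and make the radial potential non-convex. Let $w(E)$ be the width of the radial interval in which that potential lies below $E$. Integrating over $z$ gives

$$n(\mu)=\tfrac32C\int^{\mu}(\mu-E)^{1/2}\,w(E)\,dE,$$

with $C$ a constant. Choose an energy scale $\Delta$ and a flat trench of width $w_1$ whose floor is at $-3\Delta$. Above $E=0$, let the trench open onto a sloping shelf:

$$w=w_1\left\{1+\frac2\pi\left[\frac{\sqrt{3\eta}\,(3-\eta)}{(1-\eta)^2}-\arctan\sqrt{\frac\eta3}\,\right]\right\},\qquad 0\le\eta=\frac E\Delta<1.\tag{5}$$

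*This potential gives Eq. (4) exactly, with $\mu_\infty=\Delta$, for all $n\ge n_*=Cw_1(3\Delta)^{3/2}$.*

To see this, put $\eta=\mu/\Delta$. Equation (4) requires $n=n_*(1-\eta)^{-1/2}$, while the trench alone holds $n_*(1+\eta/3)^{3/2}$. Their difference $F(\eta)$ satisfies $F(0)=F'(0)=0$ and

$$F''=n_*\left[\tfrac34(1-\eta)^{-5/2}-\tfrac1{12}(1+\eta/3)^{-1/2}\right].$$

The shelf must supply $F$. Since $\int_a^b(b-u)^{1/2}(u-a)^{-1/2}du=\frac\pi2(b-a)$, the resulting Abel equation is solved by

$$w-w_1=\frac{4}{3\pi C\Delta^{3/2}}\int_0^\eta F''(\eta-u)\,\frac{du}{\sqrt u}.$$

Evaluating the integral gives Eq. (5). Because $F''$ is positive and increasing, $w$ increases with $E$ and does define a potential. Only the part of the shelf reached by the wave has to be built.

### 3.2 Dressed mixture

The shaped ring modifies only long-wavelength sound. To act on three-dimensional thermal excitations as well, we change the bulk equation of state.

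Take two internal states with Rabi frequency $\Omega_R$, detuning $\delta$ and couplings $g_{\uparrow\uparrow}=g_{\downarrow\downarrow}=g_0+\bar g$ and $g_{\uparrow\downarrow}=g_0-\bar g$, where $\bar g>0$. With polarisation $\sigma$ and $r=\sqrt{1-\sigma^2}$, the mean-field energy density is [10]

$$\mathcal E(n)=\min_\sigma\left[-\tfrac12\hbar n(\Omega_Rr+\delta\sigma)+\tfrac12(g_0+\bar g\sigma^2)n^2\right].$$

The minimum satisfies $\hbar\Omega_R\sigma/r+2\bar gn\sigma=\hbar\delta$. Define

$$W=\hbar\Omega_R/r,\qquad Y=2\bar gnr^2/W,\qquad\lambda=Y/(1+Y).$$

Differentiating the minimum condition gives $n\,d\sigma/dn=-\lambda\sigma$, and hence $d\ln Y/d\ln n=1+3\lambda\sigma^2/r^2$. With $\mu=\mathcal E'$ we obtain

$$Mc^2=n\left[g_0+\bar g\sigma^2(1-\lambda)\right],\qquad
\beta=\frac32\left[1-\frac{\bar gn\sigma^2\lambda(1-\lambda)}{Mc^2}\Big(1+\frac{\lambda\sigma^2}{r^2}\Big)\right].\tag{6}$$

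For $g_0=0$ the energy is convex at all densities, and $\beta=\frac32(1-\lambda-\lambda^2\sigma^2/r^2)$. *Every value $0\le\beta<3/2$ is therefore available. In the limit $Y\to\infty$, $\sigma\to0$, the gas obeys Eq. (4) over any fixed range of relative densities.*

We must also check that thermal excitations see a single-component gas. Expand the field into components $\phi_1$ and $\phi_2$, along and orthogonal to the condensate spinor. With $K=p^2/2M$, the quadratic energy is

$$K|\phi_1|^2+(K+W)|\phi_2|^2+2ng_0(\mathrm{Re}\,\phi_1)^2+2n\bar g(\sigma\,\mathrm{Re}\,\phi_1-r\,\mathrm{Re}\,\phi_2)^2 .$$

The upper branch has a gap $W\sqrt{1+Y}$. The lower branch obeys $\varepsilon^2=K(K+2U)$, where

$$U=(g_0+\bar g\sigma^2)n-\frac{2(\bar gn\sigma r)^2}{W(1+Y)+K-\varepsilon^2/(K+W)} .$$

Expanding the denominator gives $U=Mc^2+\bar gn\sigma^2\lambda(1-\lambda)\,O(\varepsilon/W)$. By Eq. (6), the prefactor of the correction is at most $Mc^2$ when $\beta\ge0$. The single-component description thus holds for $Mc^2,k_BT\ll W$. This condition is compatible with every $\beta$ above, since $Mc^2/W=\lambda\sigma^2/2r^2$ at $g_0=0$.

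A zero of $\beta$ at one density already lies within demonstrated parameters. For $^{39}$K at 54.69 G, $g_0$ and $\bar g$ correspond to $-8.4$ and $45.8$ Bohr radii [10]. Equation (6) gives $\beta\approx0$ at $\lambda=0.15$ and $\sigma^2=0.256$. At $n=2\times10^{14}\ \mathrm{cm^{-3}}$ this means $\Omega_R\approx2\pi\times11.5$ kHz, $Mc^2/k_B\approx2.6$ nK and $W/k_B\approx640$ nK. Beyond-mean-field terms [12] will shift these values.

## 4 Characterising the phonon interferometer

### 4.1 High harmonic generation

#### 4.1.1 Exact recurrence in hydrodynamics

Label the atoms by $s\in[0,2\pi)$ according to their cumulative number around the ring. Their angles $\theta(s,t)$ then satisfy $\theta_s=\bar n/n$ and $\theta(s+2\pi)=\theta(s)+2\pi$. Using $\partial_x=(R\theta_s)^{-1}\partial_s$, the hydrodynamic equations become

$$\theta_{tt}=\Big[\frac{n\,c(n)}{\bar nR}\Big]^2\theta_{ss}.\tag{7}$$

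For a weak travelling wave of relative amplitude $\alpha$, the characteristic speed varies by $\pm\beta\alpha\omega_0$. Characteristics therefore cross after a time $t_s=1/|\beta|\alpha\omega$. A lifetime proportional to $t_s$ gives the observed law $Q\propto1/\alpha$. As a check, the example in Ref. [1] with $\alpha=0.18$ and $\omega=2\pi\times28$ Hz has $t_s=24$ ms, and the simulated harmonics there peak at about 20 ms.

For the equation of state (4), $nc(n)$ is constant. Equation (7) becomes the linear equation $\theta_{tt}=\omega_0^2\theta_{ss}$, with no assumption of small amplitude. Its general solution is

$$\theta(s,t)=s+\frac LI\,t+f_+(s-\omega_0t)+f_-(s+\omega_0t).\tag{8}$$

Here $f_\pm$ are $2\pi$-periodic, $I=NMR^2$, and $L$ is the total angular momentum. By d'Alembert's formula, at all times

$$|\theta_s-1|\le\max_{t=0}|\theta_s-1|+\omega_0^{-1}\max_{t=0}|\theta_t-L/I| .$$

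We require this bound to be below one and to keep the density in the range where Eq. (4) holds. Then no shock ever forms.

*Every such state, including one that contains thermal azimuthal phonons, is reproduced exactly after each round trip $2\pi/\omega_0$, apart from a rigid rotation at the rate $L/I$.* Neither HHG nor scattering from these phonons causes any decay.

Now apply the imprint of Ref. [1], $\psi\to\psi\,e^{-i\Phi\cos m\theta}$. It adds $a\omega_0\sin m\theta$ to $\theta_t$, with $a=k\xi\Phi$. For an initially uniform ring,

$$\theta=s+\frac am\sin(ms)\sin(\omega t).$$

Writing $\langle\cdot\rangle$ for the average over $s$, the signal is

$$A_m(t)=\big\langle e^{-im(\theta-\Omega t)}\big\rangle=-J_1(a\sin\omega t)\,e^{im\Omega t},\tag{9}$$

where $J_1$ is a Bessel function. The amplitude is $\alpha=J_1(a)\approx a/2$. Thus $Q=\infty$ for every admissible imprint, and the pattern precesses at exactly the rotation rate.

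#### 4.1.2 Effect of quantum pressure

The absence of harmonics is not an artefact of neglecting dispersion. *The full equations (2) have a travelling wave $n=\bar n[1+b\cos k(x-\mathcal Vt)]$, with $0<b<1$, only if $\mu=A-B/n^2$ over the densities it spans. For Eq. (4), this wave exists for every $b$ and $k$.*

Continuity gives $n(v-\mathcal V)=-j$ with $j$ constant. The second of Eqs. (2) then integrates to

$$\frac{Mj^2}{2n^2}+\mu(n)-\frac{\hbar^2}{2M}\frac{(\sqrt n)_{xx}}{\sqrt n}=\text{const}.$$

The sinusoid satisfies $n_{xx}=-k^2(n-\bar n)$ and $n_x^2=k^2[\bar n^2b^2-(n-\bar n)^2]$. It follows that

$$\frac{(\sqrt n)_{xx}}{\sqrt n}=-\frac{k^2}4+\frac{k^2\bar n^2(1-b^2)}{4n^2}.$$

Every term other than $\mu$ is constant or proportional to $n^{-2}$, which proves the first statement. For Eq. (4), the $n^{-2}$ terms cancel when $j^2=\bar n^2[c^2+(\hbar k/2M)^2(1-b^2)]$, which proves the second. Zero circulation fixes $\mathcal V=j/(\bar n\sqrt{1-b^2})$, so the exact frequency is

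$$\omega^2=\frac{c^2k^2}{1-b^2}+\Big(\frac{\hbar k^2}{2M}\Big)^2.\tag{10}$$

We treat the standing wave with quantum pressure to second order in amplitude, allowing a residual $\beta$. Put $q=\theta_s-1$ and $\kappa=(k\xi/2)^2$. Quantum pressure adds $\hbar^2q_s^2/[8MR^2(1+q)^4]$ to the energy per atom. The equation of motion is then

$$q_{tt}=\omega_0^2\,\partial_s^2\Big[q-\beta q^2-\frac{\kappa}{m^2}\big(q_{ss}-4qq_{ss}-2q_s^2\big)\Big]+O(q^3).$$

Write $q=a\cos(ms)\sin(\omega t)+q_2(t)\cos(2ms)$, with $\omega^2=m^2\omega_0^2(1+\kappa)$ and $\omega_2^2=4m^2\omega_0^2(1+4\kappa)$. The second harmonic obeys

$$\ddot q_2+\omega_2^2q_2=m^2\omega_0^2a^2(\beta+6\kappa)(1-\cos2\omega t).$$

It starts from rest, so

$$q_2=a^2(\beta+6\kappa)\left[\frac{1-\cos\omega_2t}{4(1+4\kappa)}+\frac{\cos\omega_2t-\cos2\omega t}{12\kappa}\right].\tag{11}$$

For $\beta\ne0$ and small $\kappa$, the harmonic grows to about $|\beta|a^2/6\kappa$. Dispersion alone therefore protects only imprints with $a\ll\kappa$.

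For $\beta=0$ the resonant denominator cancels, and at this order $|q_2|<7a^2/4$ for all $t$ and $\kappa$. Equation (11) also gives the tolerance on tuning: a residual nonlinearity is harmless if $|\beta|a\ll6\kappa$, or while $|\beta|a\omega t\ll1$.

### 4.2 Thermal Landau damping

#### 4.2.1 Rate for a general equation of state

We now include three-dimensional thermal excitations, as is appropriate for the dressed gas in a box-like ring many healing lengths across. We use the standard collisionless theory [9,13,14]. It holds to leading order in $1/n\xi^3$, for $\hbar\omega\ll k_BT,Mc^2$.

A quasiparticle has energy $\varepsilon=[c^2p^2+(p^2/2M)^2]^{1/2}$, group velocity $v_g$ and Bose occupation $f$. A sound wave $\delta n/n=b\cos(kx-\omega t)$ carries a flow $c\,\delta n/n$. It shifts the quasiparticle energy by $G\,\delta n/n$, where

$$G=n\,\partial_n\varepsilon+cp_x .$$

The golden rule gives the power absorbed per unit volume,

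$$\frac\pi2b^2\omega^2\int\frac{d^3p}{(2\pi\hbar)^3}\Big(-\frac{\partial f}{\partial\varepsilon}\Big)G^2\,\delta(\omega-kv_{g,x}).$$

This equals $2/\tau$ times the energy density $Mnc^2b^2/2$ of the wave. The delta function selects $p_x=pc/v_g$, which is always possible because $v_g\ge c$.

Measure momenta in units of $Mc$ and energies in units of $Mc^2$, and set $\Theta=k_BT/Mc^2$. Then $\varepsilon=p\sqrt{1+p^2/4}$, $v_g=(1+p^2/2)/\sqrt{1+p^2/4}$ and $n\partial_n\varepsilon=(\beta-1)p^2/\varepsilon$. On resonance,

$$G=\frac{p^2}{\varepsilon}(\beta-h),\qquad h=\frac{p^2}{4+2p^2}.$$

The angular integration leaves

$$\frac1Q=\frac1{4\pi n\xi^3}\int_0^\infty\rho(p)\,[\beta-h(p)]^2\,dp,\qquad\rho=\frac{p^6}{\varepsilon^2v_g}\Big(-\frac{\partial f}{\partial\varepsilon}\Big).\tag{12}$$

The positive weight $\rho$ does not depend on $\beta$. Moreover $0\le h<1/2$ for all momenta, so a single choice of $\beta$ makes the coupling small for every quasiparticle at once.

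#### 4.2.2 Gain in quality factor at any temperature

We compare gases with the same $n$, $c$ and $T$, so the gain does not come from weakening the interactions. Let $\bar h$ and $\mathrm{Var}\,h$ be the mean and variance of $h$ under the normalised weight $\rho$. Equation (12) is smallest at $\beta_*=\bar h$, and

$$\frac{Q(\beta_*)}{Q(3/2)}=1+\frac{(3/2-\bar h)^2}{\mathrm{Var}\,h}.$$

Since $h^2\le h/2$, we have $\mathrm{Var}\,h\le\bar h(\frac12-\bar h)$. We also have the identity

$$(\tfrac32-\bar h)^2-24\,\bar h(\tfrac12-\bar h)=(\tfrac32-5\bar h)^2\ge0 .$$

For $\beta=0$ we use instead $\frac32-h>2h$. Together these give, *at every temperature*,

$$Q(\beta_*)\ge25\,Q(3/2),\qquad Q(0)>4\,Q(3/2).\tag{13}$$

The gains are larger in both limits of temperature.

For $\Theta\gg1$ we have $-\partial f/\partial\varepsilon=\Theta/\varepsilon^2$. The substitution $u=p/\sqrt{4+p^2}$ gives $h=u^2/(1+u^2)$ and $\rho\,dp=8\Theta h\,du$ on $0<u<1$. Hence

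$$\frac1Q=\frac{\Theta}{4\pi n\xi^3}\Big[(8-2\pi)\beta^2-(20-6\pi)\beta+12-\frac{15\pi}4\Big].\tag{14}$$

At $\beta=3/2$ the bracket is $3\pi/4$. This reproduces the known rate $1/\tau=3\pi k_BTa_sk/8\hbar$ for scattering length $a_s$ [13].

The minimum of the bracket is $0.0263$, at $\beta_*=(10-3\pi)/(8-2\pi)\approx0.335$, and the gain there is $89.6$. At $\beta=0$, where HHG is also absent, the gain is $10.8$.

For $\Theta\ll1$ and fixed $\beta\neq0$, Eq. (12) gives $1/Q=\pi^3\beta^2\Theta^4/15n\xi^3$, which is the familiar $T^4$ law [13,14]. At $\beta=0$ we use $p\le\varepsilon$, $v_g\ge1$ and $h\le\varepsilon^2/4$. They imply

$$\int\rho h^2dp\le\frac1{16}\int\varepsilon^8\Big(-\frac{\partial f}{\partial\varepsilon}\Big)d\varepsilon=\frac{4\pi^8}{15}\Theta^8 ,$$

and therefore

$$Q(0)\ge\frac{15\,n\xi^3}{\pi^7\Theta^8}.\tag{15}$$

This bound holds at all temperatures and becomes an equality as $\Theta\to0$. The gain over the contact gas then diverges as $9/(4\pi^4\Theta^4)$.

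## 5 Rotation measurement

### 5.1 Noise in the undamped interferometer

Setting $Q=\infty$ in Eq. (1) would be misleading. By Eq. (8) the pattern drifts at the rate $L/I$, and $L$ fluctuates from shot to shot. We calculate this noise in the hydrodynamic ring with equation of state (4). We linearise in the quantum and thermal fluctuations, and neglect relative corrections of order $\alpha^2$.

Let $X(t)$ be the fluctuation of $\mathrm{Im}\,A_m$ in the frame of the pattern. It is a free oscillator coordinate,

$$X(t)=X_0\cos\varphi+X_1\sin\varphi,\qquad\varphi=\omega t.$$

In the thermal state before the imprint, $X_0$ and $X_1$ are uncorrelated. Each has variance $S/2N$, where

$$S=\frac{\hbar\omega}{2Mc^2}\coth\frac{\hbar\omega}{2k_BT}$$

is the static structure factor. Imaging adds independent noise $X_d$, whose variance we write as $S_d/2N$.

The imprint changes the mean angular velocity by $a\omega_0\langle\sin m\theta\rangle=-a\omega_0X_0$. Thus

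$$L/I=L_0/I-2\alpha\omega_0X_0 .$$

The initial value $L_0=\hbar\sum_l l\,n_l$ is carried by thermal azimuthal phonons with occupations $n_l$. It is quadratic in the mode amplitudes, so it is uncorrelated with $X_0$ and $X_1$. Bounding the sum of decreasing terms by an integral gives

$$\mathrm{Var}\,L_0=2\hbar^2\sum_{l\ge1}\frac{l^2}{4\sinh^2(l\hbar\omega_0/2k_BT)}\le\frac{2\pi^2}3\hbar^2\Big(\frac{k_BT}{\hbar\omega_0}\Big)^3.$$

We estimate $\Omega$ from one image as $\arg(-A_m)/mt$, choosing a time with $\sin\varphi>0$. From Eqs. (8) and (9), the error is

$$-\frac{L_0}I+2\alpha\omega_0X_0-\frac{X_0\cos\varphi+X_1\sin\varphi+X_d}{\alpha mt\sin\varphi}.$$

With $D=2\alpha^2\omega t$, its variance is

$$\Delta\Omega^2=\frac{S(D-\cot\varphi)^2+S+S_d(1+\cot^2\varphi)}{2N\alpha^2m^2t^2}+\frac{\mathrm{Var}\,L_0}{I^2}.\tag{16}$$

### 5.2 Sensitivity of the rotation sensor

Imaging at maximum contrast, $\cot\varphi=0$, with $T=S_d=0$ gives at best $\Delta\Omega^2=\hbar/It$. This is the standard quantum limit of a rigid rotor.

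Imaging slightly earlier in the cycle cancels part of the recoil from the imprint, in the manner of a variational measurement [15]. For $\omega t\gg1$ the phase $\varphi$ can be chosen independently of $t$. The numerator of Eq. (16) is smallest at $\cot\varphi=DS/(S+S_d)$, where the first term becomes

$$\frac{\omega_0}{Nmt}\left[\frac{S+S_d}{D}+\frac{D\,SS_d}{S+S_d}\right].$$

Minimising over $D$ gives

$$\Delta\Omega^2=\frac{2\omega_0\sqrt{SS_d}}{Nmt}+\frac{\mathrm{Var}\,L_0}{I^2},\qquad\text{at}\qquad\alpha^2=\frac{S+S_d}{2\omega t\sqrt{SS_d}}.\tag{17}$$

Unlike Eq. (1) with $Q\propto1/\alpha$, this sensitivity improves with both hold time and mode number, until it reaches the thermal floor set by $L_0$.

For comparison with Ref. [1] we take $^{87}$Rb with $N=2\times10^6$, $R=50\ \mu$m, $\omega_0=35\ \mathrm{s^{-1}}$ and $m=7$, at $T=3$ nK. Then $Mc^2/k_B=32$ nK and $S=0.097$, and the floor is at most $1.4\times10^{-5}\ \mathrm{rad\,s^{-1}}$. We represent shot-noise-limited imaging by $S_d=1$. The eightfold larger noise measured in Ref. [1] corresponds to $S_d=64$.

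| Hold time | $S_d$ | $\alpha$ | $\Delta\Omega$ from Eq. (17) ($\mathrm{rad\,s^{-1}}$) | Earlier value ($\mathrm{rad\,s^{-1}}$) |
|---|---|---|---|---|
| 0.4 s | 1 | 0.13 | $2.0\times10^{-3}$ | 0.02, from 50 samples over 0.4 s [5] |
| 5 s | 1 | 0.038 | $5.6\times10^{-4}$ | 0.04, shot-noise limit [1] |
| 5 s | 64 | 0.10 | $1.6\times10^{-3}$ | 0.3, with measured noise [1] |

The improvements are factors of about 10, 70 and 190. They are not due to the lower temperature alone. Inserting the best zero-temperature result of Ref. [1], $Q=150$ at $\alpha=0.02$, into Eq. (1) gives about $8\times10^{-3}\ \mathrm{rad\,s^{-1}}$ at the shot-noise limit. In the trap used there, the imprint in the second row would steepen within $t_s\approx80$ ms.

Equation (17) includes only azimuthal thermal phonons. In the shaped ring the other branches must be frozen out. For a bulk gas with $\beta=0$ and the same $c$, $T$ and $n\xi^3\approx6$, Eq. (15) puts the Landau decay over 5 s at roughly $10^{-4}$.

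## 6 Conclusions

We have shown that the law $Q\propto1/\alpha$, and the damping found at zero temperature in Ref. [1], are properties of a particular equation of state. The potential (5) removes them in superfluid hydrodynamics, using the same atoms and a harmonic vertical trap. This answers the question of trap geometry raised in that work. In a dressed mixture the same coefficient $\beta$ also controls three-dimensional Landau damping, with the gains given in Eqs. (13)–(15).

The results have the following limits.

- The recurrence (8) is exact in hydrodynamics. With quantum pressure, the travelling wave (10) is exact, but the standing wave has been treated only to second order in amplitude.
- The shaped ring requires long wavelengths and a Thomas–Fermi profile on the shelf. The latter needs a larger $\mu/\hbar\omega_z$ than in Ref. [1], where $\omega_z$ is the vertical trap frequency. We have not calculated its finite-width corrections.
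- Equation (12) is the leading order in $1/n\xi^3$. Collisional damping enters at higher order and need not be reduced by the same factors.
- Equation (17) assumes Eq. (4) across the densities sampled by the wave, perfect axial symmetry and no atom loss. The tabulated values are predictions for that ideal ring. The $^{39}$K example has $\beta=0$ at one density only, and three-body loss would limit its hold time.

The most direct test does not require a long hold time. It is to repeat the measurement of $Q$ against $\alpha$ while tuning $\beta$ through zero. The steepening time $1/|\beta|\alpha\omega$ should diverge there, and the resonant growth of the second harmonic in Eq. (11) should vanish and reverse its sign.
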